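\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.2em}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\srt}{\mathsf{s}}
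\newcommand{\Wd}{\mathsf{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diam}{\operatorname{diam}}

\title{\textbf{Persistence of the species order\\ in the multi-species PushASEP}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Start $N$ particles of the multi-species PushASEP at sites $Y$ with species word $\nu$, and let $\tau$ be the first time the word changes. Let $\mu$ be the sum of the positions of the ascents of $\nu$. For fixed $N$ we prove that
$\PP(\tau>t)=\kappa_\nu(Y/\sqrt t)\,\gamma_\nu(Y)\,t^{-\mu/2}(1+O(t^{-1/2}))$,
uniformly over all initial configurations and all jump probabilities $p\in[0,1]$. Here $\gamma_\nu$ is a lattice-point count and $\kappa_\nu$ is an explicit positive function. No main term independent of $p$ has a smaller order of error. The positions conditioned on survival obey a local limit theorem with the same uniformity and rate. Aliaidar, Choi, Lee and Mukazhanov treated the word $1\cdots12$ for configurations of diameter $o(\sqrt t)$, without a rate, and we settle the two asymptotic regimes that they left open. For fixed $Y$ we also find the asymptotics of the probability of every other word $\pi$. Its exponent is half the minimum of the ascent sum over the weak-order interval $[\nu,\pi]$.
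\end{abstract}

{\small
\textbf{Keywords:} multi-species PushASEP, persistence, uniform asymptotics, major index, weak order, determinantal formulas.
\par}

\section{Introduction}

\subsection{The persistence problem}
How long can a row of particles stay unsorted if every encounter between neighbours puts them in order? When all neighbouring pairs are out of order, no encounter may take place. This is the non-collision problem for $N$ independent walks, whose exponent is $N(N-1)/4$ \cite{Fisher,Grabiner}. When some pairs are already in order, those pairs may push and block each other, and the surviving particles interact.

Aliaidar, Choi, Lee and Mukazhanov \cite{ACLM} solved one such problem: a first-class particle to the right of $M=N-1$ second-class particles in the PushASEP. They proved that the order survives up to time $t$ with probability
\begin{equation}\label{eq:old}
 \kappa_N\,\gamma_N(Y)\,t^{-M/2}(1+o(1)),\qquad\text{provided that } y_N-y_1=o(\sqrt t),
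\end{equation}
where $y_1<\dots<y_N$ are the initial sites. They asked what happens when fixed gaps coexist with gaps of order $\sqrt t$, and how two overtaking times behave jointly \cite[Section~7]{ACLM}.

We give a formula that needs no hypothesis on the initial sites and holds for every word in any number of species. The gaps may live on up to $N-1$ different scales, so the survival probability can be of any size between its fixed-gap order and one. To obtain a uniform \emph{relative} error, we write the probability as a positive average over interlacing integer patterns. We then show that this average is within a bounded transport distance of its continuous counterpart, whatever the gaps are.

\subsection{The model}
Fix $N\ge2$, and put $\VV=\{y\in\R^N:y_1<\dots<y_N\}$ and $\WW=\VV\cap\Z^N$. A state is a configuration in $\WW$ together with a word of $N$ positive integers, which lists the species from left to right. Vacant sites count as species $0$.

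\begin{definition}[Multi-species PushASEP \cite{Lee24}]\label{def:model}
Let $p\in[0,1]$ and $q=1-p$. Independently, each particle makes right attempts at rate $p$ and left attempts at rate $q$.
\begin{itemize}[leftmargin=2.2em]
\item[(R)] At a right attempt the particle takes the first site to its right that holds a smaller species. A particle displaced in this way does the same at once, and so on until a vacancy is filled.
\item[(L)] At a left attempt the particle trades places with the content of the adjacent site on its left if that species is smaller. Otherwise it stays.
\end{itemize}
\end{definition}

Let $(X(t),\pi(t))$ be the state at time $t$, and let $\PP_{Y,\nu}$ be the law of the process started from $(Y,\nu)$. Set
\[
 \tau=\inf\{t:\pi(t)\ne\pi(0)\},\qquad S_\nu(t;Y)=\PP_{Y,\nu}(\tau>t).
\]
\emph{Bond} $i$ joins the particles of ranks $i$ and $i+1$, and its initial gap is $d_i=y_{i+1}-y_i$. We write $\diam(Y)=y_N-y_1$ and $v=p-q$. The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $N$, and on an index $n$ or a multi-index $\alpha$ when one is present. In particular they do not depend on $Y$, $t$ or $p$.

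\subsection{Main results}
For a word $\nu$ define
\[
 A=A(\nu)=\{i:\nu_i<\nu_{i+1}\},\qquad \mu=\mu(\nu)=\sum_{i\in A}i .
\]
Thus $\mu$ is the major index of $\nu$ for the reversed alphabet. It equals $M$ for $1^M2$ and $\binom N2$ for $12\cdots N$. Theorem~\ref{thm:main} states that, for all $Y\in\WW$ and $t\ge1$,
\begin{equation}\label{eq:intro}
 S_\nu(t;Y)=\kappa_\nu\Big(\frac Y{\sqrt t}\Big)\frac{\gamma_\nu(Y)}{t^{\mu/2}}\big(1+O(t^{-1/2})\big),
 \qquad
 S_\nu(t;Y)\asymp\prod_{i\in A}\prod_{j\le i}\min\Big(1,\frac{y_{i+1}-y_j}{\sqrt t}\Big).
\end{equation}
The order of the error is optimal (Proposition~\ref{prop:sharp}). Theorem~\ref{thm:joint} is the matching local limit for the positions. Corollaries~\ref{cor:mixed} and~\ref{cor:two} treat the two regimes left open in \cite{ACLM}. Finally, Theorem~\ref{thm:words} shows that for fixed $Y$ and every reachable word $\pi$,
\[
 \PP_{Y,\nu}(\pi(t)=\pi)\sim \mathrm{const}\cdot t^{-m/2},
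\]
where $m$ is the least value of $\mu$ among the words lying between $\nu$ and $\pi$.

\subsection{Relation to earlier work}
The closest work is \cite{ACLM}. We take three devices from it: the telescoping of columns (Lemma~6.2 there), the envelopes for the functions $F_n$ (Lemma~6.3), and the expression of the lattice count through differences of a Vandermonde determinant (Remark~6.4).
\begin{itemize}[leftmargin=2em,itemsep=1pt,topsep=2pt]
\item \emph{Proposition~\ref{prop:bethe}.} The Bethe-ansatz solution is due to Lee \cite{Lee24}. The determinant is \cite[Theorem~4.4]{ACLM} for binary words; for $p=0$ see \cite{CS} and \cite[Theorem~3.1]{Lee20}. We include a proof of the form that we use.
\item \emph{Theorems~\ref{thm:main} and~\ref{thm:joint}.} For $\nu=1^M2$ and $\diam(Y)=o(\sqrt t)$ the leading terms are those of \cite[Theorems~3.4 and~3.10]{ACLM}. The same range of starting points appears in \cite{DF} for ordered exponential walks. The shape of the main term in \eqref{eq:intro} follows Grama and Xiao \cite{GX}, who treat one walk on a half-line uniformly in its starting point; see \cite{DTW} for a Berry--Esseen bound in that setting. Two-sided estimates of product type for Brownian motion in a Weyl chamber follow from \cite{GS}. The killed processes of \cite{DF,GX,DTW,GS} have no pushing.
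\item \emph{Theorem~\ref{thm:words}.} The case $\nu=1^M2$ is \cite[Corollary~3.13(a)]{ACLM}. The combinatorial step, Lemma~\ref{lem:min}, is an instance of Stanley's theory of $P$-partitions \cite{Stanley}, applied to a weak-order interval viewed as a set of linear extensions \cite{BW}.
\end{itemize}

Section~\ref{sec:prelim} collects the finite-time facts, and Section~\ref{sec:results} states the results. Section~\ref{sec:method} compares the discrete and continuous averages. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists what remains open. Appendix~\ref{app} contains the proofs of the two preliminary statements.

\section{Preliminaries}\label{sec:prelim}

\subsection{Contacts}
Let $\srt_i$ be the map on words that swaps the letters in slots $i,i+1$ if they form an ascent, and does nothing otherwise. Since all particles have the same rates, we may attach the clocks to the ranks. Definition~\ref{def:model} then reads as follows.

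Suppose that rank $i$ attempts a right jump and that ranks $i,\dots,j$ fill the run of consecutive sites from $x_i$ to the next vacancy. Then $x_i,\dots,x_j$ increase by one, and $\srt_i,\dots,\srt_{j-1}$ act on the word in this order. We say that a \emph{contact} occurs at each of the bonds $i,\dots,j-1$. A left attempt of rank $i+1$ with $x_{i+1}=x_i+1$ is a contact at bond $i$: the sites do not change and $\srt_i$ acts. All other left attempts are free steps.

The sites therefore perform the single-species PushASEP \cite{BF}. Each effective swap increases the number of inversions, so no word is visited twice, and $\tau$ is the time of the first contact at a bond of $A$.

Let $W_j(t)$ be the number of right attempts minus the number of left attempts of rank $j$. Put $U_j=W_{j+1}-W_j$. Let $L_j(t)$ count the contacts at bond $j$, with $L_0=0$. Then $x_j=y_j+W_j+L_{j-1}$. The gap $x_{j+1}-x_j$ is at least one, and equals one just after each jump of $L_j$. Skorokhod's lemma gives
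\begin{equation}\label{eq:skor}
 L_j(t)=\sup_{s\le t}\big(1-d_j-U_j(s)+L_{j-1}(s)\big)^+ .
\end{equation}
By induction on $j$, each $L_j$ is nonincreasing in the initial gaps, and $L_j(t)\le j\max_i\sup_{s\le t}|U_i(s)|$. Hence
\begin{gather}
 S_\nu(t;Y)\text{ is nondecreasing in each gap }d_i,\label{eq:mono}\\
 \diam(X(t))\le\diam(Y)+2N\max_i\sup_{s\le t}|U_i(s)|.\label{eq:diam}
\end{gather}

\subsection{The functions \texorpdfstring{$F_n$}{Fn}}
Put $h(\xi)=1-1/\xi$ and $\eps(\xi)=p/\xi+q\xi-1$. For $n,x\in\Z$ let
\[
 F_n(x;t)=\frac1{2\pi i}\int_{|\xi|=2}h(\xi)^n\xi^{x-1}e^{t\eps(\xi)}\,d\xi .
\]
Then $F_{n+1}(x;t)=F_n(x;t)-F_n(x-1;t)$ and $F_n(x;t)=\sum_{x'\le x}F_{n+1}(x';t)$.

Let $\varphi_0$ be the standard normal density. For $n>0$ let $\varphi_n$ be its $n$th derivative and $\varphi_{-n}$ its $n$-fold primitive from $-\infty$. Define the step functions
\[
 f_{n,t}(u)=t^{(n+1)/2}F_n\big(\lceil vt+u\sqrt t\,\rceil;t\big).
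\]
With $u^\pm=\max(\pm u,0)$, put $\beta_n(u)=e^{-|u|}$ for $n\ge0$ and $\beta_n(u)=e^{-u^-}(1+u^+)^{-n-1}$ for $n<0$. The next lemma adds a rate to \cite[Lemma~6.3]{ACLM}.

\begin{lemma}\label{lem:llt}
For $n\in\Z$, $t\ge1$ and $u\in\R$,
\[
 |\varphi_n(u)|+\sqrt t\,|f_{n,t}(u)-\varphi_n(u)|\le C\beta_n(u).
\]
\end{lemma}

\subsection{The Bethe-ansatz formula}
The ascent set of $\nu$ determines two multi-indices,
\[
 k_j=\#\{i\in A:i\ge j\},\qquad r_j=N-j-k_j\qquad(1\le j\le N).
\]
Both are nonincreasing in $j$ and vanish at $j=N$. Moreover $\sum_jk_j=\mu$ and $r_i-r_{i+1}=\one_{\{i\notin A\}}$.

\begin{proposition}\label{prop:bethe}
Let $X,Y\in\WW$.
\begin{enumerate}
\item The probability $\PP_{Y,\nu}(X(t)=X,\pi(t)=\pi)$ is a finite linear combination of products $\prod_iF_{n_i}(x_i-y_{\sigma(i)};t)$, where $\sigma$ is a permutation, $\sum_in_i=0$ and $n_N\ge0$. The coefficients depend only on $\nu$ and $\pi$.
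\item The killed kernel is
\begin{equation}\label{eq:K}
 K_t(Y,X):=\PP_{Y,\nu}(X(t)=X,\ \tau>t)=\det\big[F_{r_j-r_i}(x_i-y_j;t)\big]_{i,j=1}^N .
\end{equation}
\end{enumerate}
\end{proposition}

The determinant extends $K_t(Y,X)$ to all $Y\in\Z^N$. We extend $S_\nu(t;Y)=\sum_{X\in\WW}K_t(Y,X)$ in the same way. These sums converge by Lemma~\ref{lem:llt}: if $n_N\ge0$, then
\begin{equation}\label{eq:dom}
 \prod_i\beta_{n_i}(u_i)\le C(1+|u|)^Ce^{-u_1^--u_N^+},
\end{equation}
and $u_1^-+u_N^+\ge\max_i|u_i|$ on $\VV$. Bounded shifts of the arguments only change the constant.

\section{Persistence of the species order: results}\label{sec:results}

\subsection{The main term}
Let $E_j$ be the shift $y_j\mapsto y_j+1$. Put $D_j=1-E_j$ and $\bar D_j=-\partial/\partial y_j$, and write $D^\alpha=\prod_jD_j^{\alpha_j}$. These operators always act on the initial configuration. A bar marks the continuous version of a lattice object. With $\Delta(y)=\prod_{i<j}(y_j-y_i)$, define
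\[
 \gamma_\nu=\frac{D^r\Delta}{\prod_{n<N}n!},\qquad \bar\gamma_\nu=\frac{\bar D^r\Delta}{\prod_{n<N}n!}.
\]
Both are polynomials in the gaps, and $\bar\gamma_\nu$ is the top homogeneous part of $\gamma_\nu$, of degree $\mu$. By Section~\ref{subsec:tele}, $\gamma_\nu$ counts a nonempty set of interlacing integer patterns on $\WW$, and $\bar\gamma_\nu>0$ is the corresponding volume on $\VV$. Next put
\[
 \bar K_\nu(a,u)=\one_\VV(u)\det\big[\varphi_{r_j-r_i}(u_i-a_j)\big]_{i,j=1}^N,\qquad
 \bar S_\nu(a)=\int_{\R^N}\bar K_\nu(a,u)\,du .
\]
By \eqref{eq:dom}, $\bar S_\nu$ is smooth on $\R^N$. It depends only on the gaps of $a$. For $a\in\VV$ let
\[
 Q_\nu(a,u)=\frac{\bar K_\nu(a,u)}{\bar\gamma_\nu(a)},\qquad
 \kappa_\nu(a)=\frac{\bar S_\nu(a)}{\bar\gamma_\nu(a)},\qquad
 B_\nu(a)=\prod_{i\in A}\prod_{j\le i}\min(1,a_{i+1}-a_j).
\]

\subsection{Asymptotics for all initial configurations}

\begin{theorem}\label{thm:main}
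Let $\nu$ be any word of length $N$. The maps $\kappa_\nu$ and $a\mapsto Q_\nu(a,\cdot)\in L^1(\R^N)$ have Lipschitz extensions to the closure $\overline\VV$. There $\kappa_\nu>0$, and
\begin{equation}\label{eq:Q0}
 Q_\nu(0,u)=\one_\VV(u)\det\big[\varphi_{N-j-r_i}(u_i)\big]_{i,j=1}^N .
\end{equation}
For all $p\in[0,1]$, $Y\in\WW$ and $t\ge1$:
\begin{enumerate}
\item $S_\nu(t;Y)=\kappa_\nu(Y/\sqrt t)\,\gamma_\nu(Y)\,t^{-\mu/2}\big(1+O(t^{-1/2})\big)$;
\item $S_\nu(t;Y)\asymp B_\nu(Y/\sqrt t)$;
\item $S_\nu(t;Y)=\kappa_\nu(0)\,\gamma_\nu(Y)\,t^{-\mu/2}\big(1+O(\diam(Y)/\sqrt t)\big)$.
\end{enumerate}
\end{theorem}

In particular, for $s>0$ the moment $\EE_{Y,\nu}[\tau^s]$ is finite exactly when $s<\mu/2$. For $\nu=1^M2$, the objects $\gamma_\nu$, $Q_\nu(0,\cdot)$ and $\kappa_\nu(0)$ are the $\gamma_N$, $Q_N$ and $\kappa_N$ of \cite{ACLM}, so part~(c) already contains \eqref{eq:old}.

The main term in (a) does not involve $p$. The next statement shows that no such main term can have a uniform error $o(t^{-1/2})$.

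\begin{proposition}[Optimality of the rate]\label{prop:sharp}
Let $\nu=1^M2$ with $M\ge2$. For all large $t$,
\[
 \sup_{Y\in\WW}\big|S_\nu(t;Y)|_{p=1}-S_\nu(t;Y)|_{p=0}\big|\ge c\,t^{-1/2}.
\]
\end{proposition}

A set $I$ of bonds cuts $\{1,\dots,N\}$ into intervals, which we call \emph{blocks}. For a block $J$ let $\nu_J$ and $Y_J$ be the restrictions of $\nu$ and $Y$. Define $\alpha=\alpha(I)$ by
\begin{equation}\label{eq:alpha}
 \alpha_j=\#\{i\in A:\ j\le i<\max J\}\qquad(j\in J).
\end{equation}
On $J$ this is the multi-index $k$ of the word $\nu_J$, so $|\alpha|=\sum_J\mu(\nu_J)$.

\begin{corollary}[Mixed scales]\label{cor:mixed}
Let $t\to\infty$ and $(y_j-y_1)/\sqrt t\to a_j<\infty$ for all $j$. Take $I=\{i:a_i<a_{i+1}\}$. Then $\bar D^\alpha\bar S_\nu(a)>0$ and
\[
 S_\nu(t;Y)\sim\bar D^\alpha\bar S_\nu(a)\prod_J\gamma_{\nu_J}(Y_J)\,t^{-\mu(\nu_J)/2}.
\]
\end{corollary}

For $\nu=1^M2$ only the last block can contain an ascent. If exactly $n$ second-class particles start within $o(\sqrt t)$ of the first-class particle, then
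\[
 S_\nu(t;Y)\sim\bar D_{N-n}\cdots\bar D_{N-1}\bar S_\nu(a)\;\gamma_{1^n2}(y_{N-n},\dots,y_N)\;t^{-n/2}.
\]
This answers the first question of \cite[Section~7]{ACLM}.

\subsection{Joint positions and two overtaking thresholds}
For $u\in\R^N$ write $[u]_t=(\lceil vt+u_i\sqrt t\,\rceil)_{i=1}^N$, and let $\Omega_t=\{u:[u]_t\in\WW\}$. This is a subset of $\VV$. We use the norm
\[
 \|f\|=\int_{\R^N}|f(u)|\,du+\sup_{u\in\Omega_t}|f(u)| .
\]

\begin{theorem}[Joint local limit]\label{thm:joint}
For every word $\nu$ and all $p\in[0,1]$, $Y\in\WW$ and $t\ge1$, with $a=Y/\sqrt t$,
\[
 \Big\|\,t^{N/2}\,\PP_{Y,\nu}\big(X(t)=[\,\cdot\,]_t\ \big|\ \tau>t\big)-\frac{Q_\nu(a,\cdot)}{\kappa_\nu(a)}\Big\|\le Ct^{-1/2}.
\]
\end{theorem}

Now take two species. Let $\tau_m$ be the first time at which fewer than $m$ second-class particles lie to the left of all first-class particles, and suppose that $\tau_m>0$. Let $Y^{(m)}$ list the initial sites of the $m$ leftmost second-class particles and of the leftmost first-class particle. By \cite[Theorem~3.12(a) and Proposition~3.1]{ACLM}, these $m+1$ positions killed at $\tau_m$ evolve as the system from $(Y^{(m)},1^m2)$ killed at $\tau$.

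\begin{corollary}[Two thresholds]\label{cor:two}
Let $1\le j<m$, $s\ge1$ and $t\ge s+1$. For $0<\theta<1$ put
\[
 \Theta(a,\theta)=\int_{\R^{m+1}}Q_{1^m2}(a,u)\,\bar S_{1^j2}\Big(\sqrt{\tfrac{\theta}{1-\theta}}\,(u_1,\dots,u_j,u_{m+1})\Big)\,du .
\]
Uniformly over the initial states, with $a=Y^{(m)}/\sqrt s$,
\[
 \PP(\tau_j>t\mid\tau_m>s)=\frac{\Theta(a,s/t)}{\kappa_{1^m2}(a)}+O\big(s^{-1/2}+(t-s)^{-1/2}\big).
\]
In particular, for a fixed initial state, if $t\to\infty$ and $s/t\to\theta\in(0,1)$, then
\[
 \PP(\tau_m>s,\ \tau_j>t)\sim\Theta(0,\theta)\,\gamma_{1^m2}(Y^{(m)})\,s^{-m/2}.
\]
\end{corollary}

This is the asymptotic evaluation requested in the second question of \cite[Section~7]{ACLM}.

\subsection{Other final orders}\label{subsec:words}
Write $\nu\preceq\pi$ if some sequence of the maps $\srt_i$ takes $\nu$ to $\pi$, and let $[\nu,\pi]=\{w:\nu\preceq w\preceq\pi\}$. Other words $\pi$ are never reached from $\nu$.

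Equal letters are never swapped. We may therefore replace the copies of each letter by distinct values that decrease from left to right, keeping all other comparisons. This operation commutes with every $\srt_i$ and preserves ascent sets. In this subsection and in Section~\ref{subsec:words-proof} we thus assume, without loss of generality, that the letters are distinct. Then $\preceq$ is the weak order on permutations.

For a letter $l$, let $\delta(l)$ be the largest number of ascents in a common subsequence of $\nu$ and $\pi$ that begins with $l$.

\begin{theorem}[The law of the word]\label{thm:words}
Let $\nu\preceq\pi$. The function $\mu$ has a unique minimizer $\rho$ on $[\nu,\pi]$, and its minimum is $m=\sum_l\delta(l)$. Let $T_\rho$ be the hitting time of the word $\rho$. For fixed $Y\in\WW$ and $p\in[0,1]$, as $t\to\infty$,
\[
 \PP_{Y,\nu}(\pi(t)=\pi)\sim c_{\rho\pi}\;\EE_{Y,\nu}\big[\gamma_\rho(X(T_\rho));\,T_\rho<\infty\big]\;t^{-m/2}.
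\]
The expectation is positive and finite, and $c_{\rho\pi}\in(0,\infty)$ depends only on $\rho$ and $\pi$.
\end{theorem}

The proof shows how the event occurs. The system reaches $\rho$ in a time of order one, stays there for a time of order $t$, and then moves on to $\pi$. Table~\ref{tab} gives the exponents for three species.

\begin{table}[!htb]
\centering
\begin{tabular}{lcccccc}
\toprule
final word $\pi$ & $123$ & $213$ & $132$ & $231$ & $312$ & $321$\\
\midrule
exponent $\mu(\pi)/2$, starting from $\pi$ & $3/2$ & $1$ & $1/2$ & $1/2$ & $1$ & $0$\\
exponent $m/2$, starting from $123$ & $3/2$ & $1$ & $1/2$ & $1/2$ & $1/2$ & $0$\\
\bottomrule
\end{tabular}
\caption{Decay exponents for $N=3$. On the way from $123$ to $312$ the system waits in $\rho=132$.}
\label{tab}
\end{table}

\begin{remark}\label{rem:nonuniform}
Theorem~\ref{thm:words} does not extend as it stands to all $Y$ of diameter $o(\sqrt t)$. Take $\nu=\rho=132$, $\pi=312$ and $Y=(0,1,n)$. The main term is of order $t^{-1/2}$. With probability bounded below, the only attempt before time $1$ is a contact at bond $1$. Theorem~\ref{thm:main}(b) then gives $\PP_{Y,\nu}(\pi(t)=312)\ge cn^2/t$ for $n\le\sqrt t$, which is much larger when $n\gg t^{1/4}$.
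\end{remark}

\section{Method: averages over interlacing patterns}\label{sec:method}
The objects of this section depend on $\nu$ only through $A$, and every set of bonds is the ascent set of some word. We drop the subscript $\nu$. For a block $J$ we abbreviate $\gamma_{\nu_J}(Y_J)$ to $\gamma_J$, and similarly for other quantities; $\gamma_J=\bar\gamma_J=1$ if $J$ is a singleton. We write $\lambda(f)$ for $\int f\,d\lambda$.

\subsection{Telescoping}\label{subsec:tele}
If $A=\emptyset$, then $r_j=N-j$. The monomial $\prod_jy_j^{N-j}$ has coefficient $(-1)^{\binom N2}$ in $\Delta$, so $\gamma=\bar\gamma=1$.

If $A\neq\emptyset$, let $i=\min A$. Let $A'$ be obtained by replacing $i$ with $i-1$, or by deleting it if $i=1$. Primes will refer to $A'$. Passing from $A$ to $A'$ raises $r_i$ by one and lowers $k_i$ by one. The other entries do not change, and $\mu'=\mu-1$. Let $Y^z$ denote $Y$ with $y_i$ replaced by $z$.

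Let $\Psi$ be an antisymmetric function, smooth in the continuous case. Since $r_i=r_{i+1}$, both $D^r\Psi$ and $\bar D^r\Psi$ vanish when $y_i=y_{i+1}$. Hence, for $Y\in\WW$ and $y\in\VV$,
\begin{equation}\label{eq:step}
 D^r\Psi(Y)=\sum_{z=y_i}^{y_{i+1}-1}D^{r'}\Psi(Y^z),\qquad
 \bar D^r\Psi(y)=\int_{y_i}^{y_{i+1}}\bar D^{r'}\Psi(y^z)\,dz .
\end{equation}
The configurations on the right are again strictly ordered. Taking $\Psi=\Delta$ and iterating $\mu$ times expresses $\gamma$ as a positive count and $\bar\gamma$ as a positive volume.

Define probability measures $\lambda_Y$ on $\WW$ and $\bar\lambda_y$ on $\VV$ recursively. They are the point masses at $Y$ and $y$ if $A=\emptyset$. Otherwise
\begin{equation}\label{eq:lambda}
 \lambda_Y=\sum_{z=y_i}^{y_{i+1}-1}\frac{\gamma'(Y^z)}{\gamma(Y)}\,\lambda'_{Y^z},\qquad
 \bar\lambda_y=\int_{y_i}^{y_{i+1}}\frac{\bar\gamma'(y^z)}{\bar\gamma(y)}\,\bar\lambda'_{y^z}\,dz .
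\end{equation}
Both are supported in $[y_1,y_N]^N$. For a set $I$ of bonds, let $\lambda^I_Y$ and $\bar\lambda^I_y$ be the products, over the blocks $J$, of the measures built from $\nu_J$.

\begin{lemma}\label{lem:avg}
Let $\Psi$ be antisymmetric, $f=D^r\Psi$ and $\bar f=\bar D^r\Psi$. For every set $I$ of bonds, with $\alpha$ as in \eqref{eq:alpha},
\[
 f(Y)=\lambda_Y^I(D^\alpha f)\prod_J\gamma_J\quad(Y\in\WW),\qquad
 \bar f(y)=\bar\lambda_y^I(\bar D^\alpha\bar f)\prod_J\bar\gamma_J\quad(y\in\VV).
\]
\end{lemma}

\begin{proof}
For $I=\emptyset$ we have $\alpha=k$, and the claim follows from \eqref{eq:step} by induction on $\mu$. On a block $J$, the multi-index $r$ differs from that of $\nu_J$ by the constant $r_{\max J}$. Antisymmetry in the variables of $J$ is preserved if the same power of $D_j$ is applied in each of them. It is also preserved by operations in the other variables. We can therefore apply the case $I=\emptyset$ to one block after another. The continuous case is the same.
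\end{proof}

\subsection{The ratio of count to volume}
Put $\Pi(y)=\prod_{l\in A}\prod_{j\le l}(y_{l+1}-y_j)$ and $\vartheta=\gamma/\bar\gamma$. The ratio $\vartheta$ need not be close to one, but it almost factorizes across a large gap.

\begin{lemma}\label{lem:ratio}
\leavevmode
\begin{enumerate}
\item We have $\gamma\asymp\Pi$ on $\WW$ and $\bar\gamma\asymp\Pi$ on $\VV$. In particular $\vartheta\asymp1$ on $\WW$.
\item Let bond $m$ cut $\{1,\dots,N\}$ into the blocks $L$ and $R$. For every real $y$ whose gaps are all at least one,
\[
 \vartheta=\vartheta_L\vartheta_R+O(1/d_m).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction on $\mu$, with $i=\min A$. The product $d_i\Pi'(y^z)$ is obtained from $\Pi(y)$ by two kinds of replacement. For $j<i$, the factor $y_{i+1}-y_j$ becomes $z-y_j$. For $l\in A$ with $l>i$, the factor $y_{l+1}-y_i$ becomes $y_{l+1}-z$. Thus
\begin{equation}\label{eq:Pi}
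 d_i\,\Pi'(y^z)\le\Pi(y)\qquad(y_i\le z\le y_{i+1}).
\end{equation}
If $z$ is in the middle third of this interval, each new factor is at least a third of the old one. If also $y\in\WW$, rounding $z$ down at worst halves each factor. Now apply \eqref{eq:step}, writing the sum as $\int_{y_i}^{y_{i+1}}\gamma'(Y^{\lfloor z\rfloor})\,dz$.

(b) For a polynomial in the gaps, let $\deg_I$ be its total degree in the variables $d_i$, $i\in I$. The factors of $\Pi$ that involve none of these variables are those of $\prod_J\Pi_J$. Hence $\deg_I\Pi=\mu-|\alpha|$.

Apply Lemma~\ref{lem:avg} to $f=\gamma$, multiply the gaps in $I$ by an integer $n$, and let $n\to\infty$. The polynomial $D^\alpha\gamma$ has degree at most $\mu-|\alpha|$, and its homogeneous part of that degree is $\bar D^\alpha\bar\gamma$. The blocks keep their diameters. Therefore
\[
 n^{|\alpha|-\mu}\,\gamma\longrightarrow G_I\prod_J\gamma_J,\qquad\text{and likewise}\qquad
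 n^{|\alpha|-\mu}\,\bar\gamma\longrightarrow G_I\prod_J\bar\gamma_J ,
\]
where $G_I$ is $\bar D^\alpha\bar\gamma$ with the gaps outside $I$ set to zero. This holds for all positive integer gaps. So $\gamma$ and $\bar\gamma$ have $I$-degree at most $\deg_I\Pi$, and the two limits are their parts of that $I$-degree. The same statements hold for $L$ and $R$.

Consider the polynomials
\[
 P=d_m\big(\gamma\,\bar\gamma_L\bar\gamma_R-\bar\gamma\,\gamma_L\gamma_R\big),\qquad \Pi^*=\Pi\,\Pi_L\Pi_R .
\]
We claim that $\deg_IP\le\deg_I\Pi^*$ for every $I$. This is immediate if $m\notin I$. If $m\in I$, every block lies in $L$ or in $R$. The two products in the bracket then have the same part of $I$-degree $\deg_I\Pi^*$, namely $\prod_J\gamma_J\bar\gamma_J$ times the three factors $G$. These parts cancel, which compensates for the factor $d_m$.

Now order the gaps of $y$ as $d_{i_1}\ge\dots\ge d_{i_{N-1}}\ge d_{i_N}:=1$, and let $I_n=\{i_1,\dots,i_n\}$. Every monomial $\mathfrak m$ occurring in $P$ satisfies
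\[
 \mathfrak m=\prod_{n<N}\Big(\frac{d_{i_n}}{d_{i_{n+1}}}\Big)^{\deg_{I_n}\mathfrak m}
 \le\prod_{n<N}\Big(\frac{d_{i_n}}{d_{i_{n+1}}}\Big)^{\deg_{I_n}\Pi^*}\le\Pi^* .
\]
The last step holds because each linear factor of $\Pi^*$ is a sum of gaps, and the second product replaces each factor by its largest gap. Hence $|P|\le C\Pi^*$. Divide by $d_m\bar\gamma\,\bar\gamma_L\bar\gamma_R$ and use (a).
\end{proof}

\subsection{Comparison of the two averages}
Let $\Wd$ be the transport distance between probability measures on $\R^N$, that is, the infimum of $\EE|Z-\tilde Z|$ over couplings. We use the Holley--Preston theorem \cite{Preston}; see also \cite{KR}. It states that if two probability densities on $\R^n$ satisfy
\[
 g(\omega\wedge\tilde\omega)\,\tilde g(\omega\vee\tilde\omega)\ge g(\omega)\,\tilde g(\tilde\omega)\qquad\text{for all }\omega,\tilde\omega,
\]
then they admit a coupling in which the first vector is coordinatewise at most the second.

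\begin{lemma}\label{lem:transport}
For $y,\tilde y\in\VV$ and $Y\in\WW$,
\[
 \textup{(a)}\quad\Wd(\bar\lambda_y,\bar\lambda_{\tilde y})\le C|y-\tilde y|,\qquad\qquad
 \textup{(b)}\quad\Wd(\lambda_Y,\bar\lambda_Y)\le C .
\]
\end{lemma}

\begin{proof}
(a) Unfold the recursion \eqref{eq:lambda}. Its $\mu$ integration variables form a uniform point $\omega$ of a polytope $\mathcal O(y)\subset\R^\mu$. Each defining inequality of $\mathcal O(y)$ compares two coordinates of $(y,\omega)$. Each coordinate of a sample $Z$ from $\bar\lambda_y$ is a prescribed coordinate of $(y,\omega)$.

If $y\le\tilde y$, $\omega\in\mathcal O(y)$ and $\tilde\omega\in\mathcal O(\tilde y)$, then $\omega\wedge\tilde\omega\in\mathcal O(y)$ and $\omega\vee\tilde\omega\in\mathcal O(\tilde y)$. By the Holley--Preston theorem, $\bar\lambda_y$ is stochastically increasing in $y$. It also commutes with common translations of all coordinates.

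For general $y,\tilde y$ put $\eta=\max_j|y_j-\tilde y_j|$. We obtain a coupling with $\tilde Z_j\le Z_j+\eta$ for all $j$, and also the bound $\EE\tilde Z_j\ge\EE Z_j-\eta$. Thus $\EE|\tilde Z_j-Z_j|\le\eta+\EE(Z_j+\eta-\tilde Z_j)\le3\eta$.

(b) Use induction on $\mu$, with $i=\min A$ and $d=d_i$. The induction hypothesis and (a) give $\Wd(\lambda'_{Y^z},\bar\lambda'_{Y^{\bar z}})\le C+C|z-\bar z|$. It therefore suffices to couple the two mixing variables in \eqref{eq:lambda} so that $\EE|z-\bar z|\le C$. Both lie in $[y_i,y_{i+1}]$, so we may assume $d\ge3$.

The functions $g(z)=\gamma'(Y^z)$ and $\bar g(z)=\bar\gamma'(Y^z)$ are polynomials of bounded degree. By Lemma~\ref{lem:ratio}(a) and \eqref{eq:Pi}, $0\le\bar g\le C\Pi(Y)/d$ on $[y_i,y_{i+1}]$. For $z$ in the middle third, all gaps of $Y^z$ are at least one, and those next to $z$ are at least $d/3$. Apply Lemma~\ref{lem:ratio}(b) for $A'$ at bond $i$, and then at bond $i-1$ if $i>1$. This isolates $z$ in a singleton block, so
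\[
 g(z)/\bar g(z)=b+O(1/d),
\]
where $b\asymp1$ does not depend on $z$. Hence $|g-b\bar g|\le C\Pi(Y)/d^2$ on the middle third.

Rescale the interval to unit length and use the equivalence of norms on polynomials of bounded degree. The last bound then extends to all of $[y_i,y_{i+1}]$, and the derivative of $\bar g$ is $O(\Pi(Y)/d^2)$ there. Consequently
\[
 \int_{y_i}^{y_{i+1}}\big|g(\lfloor z\rfloor)-b\,\bar g(z)\big|\,dz\le C\,\Pi(Y)/d .
\]
The two nonnegative functions compared here have integrals $\gamma(Y)$ and $b\bar\gamma(Y)$, both of order $\Pi(Y)$. After normalization they are at total variation distance $O(1/d)$. They live on an interval of length $d$, so a maximal coupling has mean distance $O(1)$. Rounding the first variable down gives the required coupling.
\end{proof}

\section{Proofs of the persistence results}\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:joint}}
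We regard the kernels as functions of the rescaled endpoint:
\[
 \bK_t(Y)(u)=\one_{\Omega_t}(u)\,t^{N/2}K_t(Y,[u]_t),\qquad \bar\bK(a)(u)=\bar K(a,u).
\]
Their integrals over $u$ are $S(t;Y)$ and $\bar S(a)$. Each of $D_j$ and $\bar D_j$ raises the indices in column $j$ by one. Thus, for each $u$, the two kernels are of the forms $D^r\Psi$ and $\bar D^r\Psi$, with $\Psi$ proportional to $\det[F_{-r_i}(x_i-y_j;t)]$ and to $\det[\varphi_{-r_i}(u_i-a_j)]$ respectively. Lemma~\ref{lem:avg} applies to both.

Entries with a negative index can grow with the gaps. The next lemma shows that this causes no loss of uniformity.

\begin{lemma}\label{lem:deriv}
For every multi-index $\alpha$ and all $t\ge1$, $a\in\overline\VV$ and $Y\in\WW$,
\[
 \|\bar D^\alpha\bar\bK(a)\|\le C,\qquad
 \big\|t^{|\alpha|/2}D^\alpha\bK_t(Y)-(\bar D^\alpha\bar\bK)(Y/\sqrt t)\big\|\le Ct^{-1/2}.
\]
\end{lemma}

\begin{proof}
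Put $n_{ij}=r_j-r_i+\alpha_j$, and note that $n_{ij}\ge0$ for $j\le i$. In the discrete statement let $a=Y/\sqrt t$. Since $\sum_i(n_{i\sigma(i)}+1)=N+|\alpha|$ for every permutation $\sigma$, the two functions to be compared are
\[
 \one_{\Omega_t}(u)\det\big[f_{n_{ij},t}(u_i-a_j)\big]\qquad\text{and}\qquad
 \one_{\VV}(u)\det\big[\varphi_{n_{ij}}(u_i-a_j)\big].
\]
We use induction on $N$. For $N=1$ the claim is Lemma~\ref{lem:llt}. For $N\ge2$, let $g=a_{m+1}-a_m$ be a largest gap, and let $L,R$ be the two blocks of $\{m\}$. Write
\begin{equation}\label{eq:split}
 \bar D^\alpha\bar\bK=\bar D^{\alpha_L}\bar\bK_L\otimes\bar D^{\alpha_R}\bar\bK_R
 +\sum_\sigma\sgn(\sigma)\,\bar\chi_\sigma(u)\prod_i\varphi_{n_{i\sigma(i)}}(u_i-a_{\sigma(i)}).
\end{equation}
Here $\bar\chi_\sigma=\one_\VV-\one_{\VV_L\times\VV_R}$ if $\sigma(L)=L$, and $\bar\chi_\sigma=\one_\VV$ otherwise. The discrete function has the same decomposition, with $f_{n,t}$ in place of $\varphi_n$ and with functions $\chi_\sigma$ built from the sets $\Omega_t$. The norm is submultiplicative on tensor products, so the induction hypothesis handles the first term.

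Fix $\sigma$ and a point $u$ where $\chi_\sigma$ or $\bar\chi_\sigma$ is nonzero. Put $w=\max_i|u_i-a_1|$ and
\[
 \mathcal E=\sum_i(u_i-a_{\sigma(i)})^-+\sum_{i:\,\sigma(i)\le i}(u_i-a_{\sigma(i)})^+ .
\]
Then $u_i\ge a_{\sigma(i)}-\mathcal E$ for all $i$, and $u_i\le a_{\sigma(i)}+\mathcal E$ whenever $\sigma(i)\le i$. There are two cases.
\begin{itemize}[leftmargin=2em,itemsep=1pt]
\item If $\sigma(L)\ne L$, then $u\in\VV$, and there are $i\le m<i'$ with $\sigma(i')\le m<\sigma(i)$. Hence $a_{m+1}-\mathcal E\le u_i\le u_{i'}\le a_m+\mathcal E$. The largest coordinate of $u$ is $u_N$.
\item If $\sigma(L)=L$, then $u\in\VV_L\times\VV_R$ and $u_{m+1}\le u_m+1$. Hence $a_{m+1}-\mathcal E\le u_{m+1}\le a_m+\mathcal E+1$. The largest coordinate of $u$ is $u_m$ or $u_N$.
\end{itemize}
In both cases $g\le2\mathcal E+1$, and all $u_i$ lie in $[a_1-\mathcal E,a_N+\mathcal E]$. As $a_N-a_1\le Ng$, we get $g+w\le C(1+\mathcal E)$. Therefore
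\begin{equation}\label{eq:env}
 \prod_i\beta_{n_{i\sigma(i)}}(u_i-a_{\sigma(i)})\le C(1+g+w)^Ce^{-\mathcal E}\le Ce^{-c(g+w)} .
\end{equation}
By Lemma~\ref{lem:llt}, the sum in \eqref{eq:split} has norm $O(e^{-cg})$. For the same reason, replacing each $f_{n,t}$ by $\varphi_n$ in the discrete sum costs $O(t^{-1/2})$ in norm. Finally, $\chi_\sigma=\bar\chi_\sigma$ on $\Omega_t$, and also outside the slabs $\{|u_{i+1}-u_i|\le t^{-1/2}\}$. The integral of \eqref{eq:env} over these slabs is $O(t^{-1/2})$.
\end{proof}

Integrating over $u$, we see that all derivatives of $\bar S$ are bounded on $\overline\VV$, and that
\begin{equation}\label{eq:DS}
 t^{|\alpha|/2}D^\alpha S(t;Y)=(\bar D^\alpha\bar S)(Y/\sqrt t)+O(t^{-1/2})\qquad(Y\in\WW,\ t\ge1).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:joint}]
\emph{Step 1: small diameters.} Lemma~\ref{lem:avg} with $I=\emptyset$ gives $Q(a,\cdot)=\bar\lambda_a(\bar D^k\bar\bK)$. By Lemma~\ref{lem:deriv}, $\bar D^k\bar\bK$ is Lipschitz on the convex set $\overline\VV$. Lemma~\ref{lem:transport}(a) then shows that $Q$ and $\kappa$ are Lipschitz, so they extend to $\overline\VV$. Letting $a\to0$ gives $Q(0,\cdot)=\bar D^k\bar\bK(0)$, which is \eqref{eq:Q0}.

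For fixed $Y$, Lemmas~\ref{lem:avg} and~\ref{lem:deriv} give
\[
 t^{\mu/2}\bK_t(Y)/\gamma(Y)=\lambda_Y(t^{\mu/2}D^k\bK_t)\longrightarrow Q(0,\cdot)\quad\text{in }L^1 .
\]
Hence $Q(0,\cdot)\ge0$. Applying $\prod_i(\partial/\partial u_i)^{r_i}$ to \eqref{eq:Q0} on $\VV$ yields $\det[\varphi_{N-j}(u_i)]=\Delta(u)\prod_i\varphi_0(u_i)\ne0$. So $Q(0,\cdot)$ does not vanish identically, and $\kappa(0)=\bar D^k\bar S(0)>0$.

By Lemma~\ref{lem:avg}, \eqref{eq:DS} and translation invariance,
\[
 t^{\mu/2}S(t;Y)/\gamma(Y)=\lambda_Y(t^{\mu/2}D^kS)=\kappa(0)+O(\diam(Y)/\sqrt t).
\]
This is part (c).

\emph{Step 2: the lower bound.} By (c) and Lemma~\ref{lem:ratio}(a), there is $\eta\in(0,1)$, depending only on $N$, such that $S(t;Y)\ge c\,\Pi(Y/\sqrt t)$ whenever all gaps are at most $\eta\sqrt t$.

Let $t\ge\eta^{-2}$ and let $Y$ be arbitrary. Let $\tilde Y$ have the gaps $\min(d_i,\lfloor\eta\sqrt t\rfloor)$. Then $\tilde y_l-\tilde y_j\ge\min(y_l-y_j,\eta\sqrt t/2)$ for $j<l$. By \eqref{eq:mono},
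\[
 S(t;Y)\ge S(t;\tilde Y)\ge c\,B(Y/\sqrt t).
\]
For $t<\eta^{-2}$ the same lower bound follows from $S(t;Y)\ge e^{-Nt}$. Letting $t\to\infty$ with $Y/\sqrt t\to a$ in \eqref{eq:DS} also gives $\bar S(a)\ge cB(a)$ for all $a\in\VV$.

\emph{Step 3: comparison of the kernels.} Given $Y$ and $t$, put $a=Y/\sqrt t$ and $I=\{i:d_i>\sqrt t\}$. The factors of $B(a)$ that span a bond of $I$ equal one, and each block has diameter at most $N\sqrt t$. Lemma~\ref{lem:ratio}(a) therefore gives
\begin{equation}\label{eq:size}
 t^{-|\alpha|/2}\prod_J\gamma_J\ \asymp\ t^{-|\alpha|/2}\prod_J\bar\gamma_J\ \asymp\ B(a),
\end{equation}
where all block polynomials are evaluated at $Y$.

Let $H(z)=(\bar D^\alpha\bar\bK)(z/\sqrt t)$. By Lemma~\ref{lem:deriv}, $\|H\|\le C$ on $\overline\VV$, and $H$ has Lipschitz constant $Ct^{-1/2}$. Lemma~\ref{lem:transport}(b), applied in each block, gives $\|\lambda_Y^I(H)-\bar\lambda_Y^I(H)\|\le Ct^{-1/2}$. Now apply Lemma~\ref{lem:avg} to $\bK_t$ and to $y\mapsto\bar\bK(y/\sqrt t)$, and use Lemma~\ref{lem:deriv} once more. With the error measured in $\|\cdot\|$,
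\[
 \bK_t(Y)=t^{-|\alpha|/2}\prod_J\gamma_J\cdot\big(\bar\lambda^I_Y(H)+O(t^{-1/2})\big),\qquad
 \bar\bK(a)=t^{-|\alpha|/2}\prod_J\bar\gamma_J\cdot\bar\lambda^I_Y(H).
\]
Repeated use of Lemma~\ref{lem:ratio}(b) gives $\prod_J\vartheta_J=\vartheta(Y)+O(t^{-1/2})$. Together with \eqref{eq:size}, this yields
\begin{equation}\label{eq:key}
 \|\bar\bK(a)\|\le CB(a),\qquad \|\bK_t(Y)-\vartheta(Y)\bar\bK(a)\|\le Ct^{-1/2}B(a).
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:key} and Step~2, both $S(t;Y)$ and $\vartheta(Y)\bar S(a)$ are of order $B(a)$. This proves (b). They differ by $O(t^{-1/2}B(a))$. Since $\bar\gamma$ is homogeneous of degree $\mu$, we have $\vartheta(Y)\bar S(a)=\kappa(a)\gamma(Y)t^{-\mu/2}$, and (a) follows. Dividing each of $\bK_t(Y)$ and $\vartheta(Y)\bar\bK(a)$ in \eqref{eq:key} by its integral gives Theorem~\ref{thm:joint}.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:sharp} and Corollaries~\ref{cor:mixed} and~\ref{cor:two}}

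\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
At fixed $t$, send the first $N-3$ particles to $-\infty$. By \eqref{eq:skor}, the survival probability tends to that of the last three particles. So it suffices to treat $\nu=112$.

Since $\partial_p\eps(\xi)=1/\xi-\xi$, formula \eqref{eq:K} gives $\partial_pS=t\sum_j(E_j-E_j^{-1})S$. Termwise differentiation is justified because the bounds of Lemma~\ref{lem:llt} and \eqref{eq:dom} are uniform in $p$. On translation-invariant functions $E_1E_2E_3=1$, and so $D_1D_2D_3=-\sum_j(E_j-E_j^{-1})$. Integrating over $p$ and using \eqref{eq:DS}, we find
\[
 S(t;Y)|_{p=1}-S(t;Y)|_{p=0}=-t^{-1/2}(\bar D_1\bar D_2\bar D_3\bar S)(Y/\sqrt t)+O(t^{-1}).
\]
It remains to show that $\bar D_3G$ does not vanish identically on $\VV$, where $G=\bar D_1\bar D_2\bar S$. We have $G(0)=\kappa(0)>0$. The word $11$ never changes, so $\bar S_{11}=1$ on its chamber. By \eqref{eq:split} and \eqref{eq:env} with $m=2$, it follows that $G(0,0,g)=O(e^{-cg})$. Hence $\bar D_3G\ne0$ at some point of $\overline\VV$, and by continuity at some $a\in\VV$. Take $Y/\sqrt t\to a$.
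\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
Translate so that $y_1=0$. By Lemma~\ref{lem:avg}, $S(t;Y)=\lambda^I_Y(D^\alpha S)\prod_J\gamma_J$. On the support of $\lambda_Y^I$ we have $Z/\sqrt t\to a$ uniformly. By \eqref{eq:DS},
\[
 t^{|\alpha|/2}S(t;Y)\Big/\prod_J\gamma_J\longrightarrow\bar D^\alpha\bar S(a).
\]
The factors of $B(Y/\sqrt t)$ that span a bond of $I$ stay bounded away from zero. Theorem~\ref{thm:main}(b) and Lemma~\ref{lem:ratio}(a) therefore show that the limit is positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Use the identification quoted before the corollary, for $m$ up to time $s$ and for $j$ afterwards. By the Markov property, the conditional probability is the mean of $S_{1^j2}(t-s;(z_1,\dots,z_j,z_{m+1}))$, where $z$ has the law of $X(s)$ given $\tau>s$ under $\PP_{Y^{(m)},1^m2}$. Write $z=[u]_s$. By \eqref{eq:DS}, and because $\bar S_{1^j2}$ is Lipschitz and translation invariant, the integrand is
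\[
 \bar S_{1^j2}\Big(\sqrt{\tfrac s{t-s}}\,(u_1,\dots,u_j,u_{m+1})\Big)+O\big((t-s)^{-1/2}\big).
\]
Theorem~\ref{thm:joint} now gives the first formula. The second follows from Theorem~\ref{thm:main}, since $\Theta$ is continuous and positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:words}}\label{subsec:words-proof}

\begin{lemma}\label{lem:min}
Let $\rho$ list the letters by decreasing $\delta$, with ties listed in decreasing order. Then $\rho$ is the only minimizer of $\mu$ on $[\nu,\pi]$, and $\mu(\rho)=\sum_l\delta(l)$.
\end{lemma}

\begin{proof}
Write $l\to l'$ if $l$ precedes $l'$ in both $\nu$ and $\pi$. The weak order is the inclusion order on sets of inverted pairs of letters \cite[Proposition~3.1.3]{BB}. Hence $w\in[\nu,\pi]$ exactly when $l$ precedes $l'$ in $w$ for all $l\to l'$.

For a word $w$ with the letter $l$ in slot $j$, let $k_w(l)=\#\{i\in A(w):i\ge j\}$. Then $\mu(w)=\sum_lk_w(l)$. The word $w$ lists the letters by decreasing $k_w$, with ties in decreasing order, so $k_w$ determines $w$. If $w\in[\nu,\pi]$ and $l\to l'$, then $k_w(l)\ge k_w(l')+\one_{\{l<l'\}}$. Following a common subsequence gives $k_w\ge\delta$.

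If $l\to l'$, then also $\delta(l)\ge\delta(l')+\one_{\{l<l'\}}$, so $l$ precedes $l'$ in $\rho$. Thus $\rho\in[\nu,\pi]$. Along $\rho$ the nonnegative function $\delta$ is nonincreasing and drops at every ascent, so $k_\rho\le\delta$. Hence $k_\rho=\delta$. Any minimizer $w$ has $k_w=\delta$ and therefore equals $\rho$.
\end{proof}

\begin{lemma}\label{lem:macro}
Let $w\preceq w'$ and $a\in\VV$. Suppose that $t\to\infty$ and that the gaps of $Y/\sqrt t$ tend to those of $a$. Then $\PP_{Y,w}(\pi(t)=w')$ tends to a limit $\mathcal P_{ww'}(a)>0$ that does not depend on $p$.
\end{lemma}

\begin{proof}
Translate so that $Y/\sqrt t\to a$. Sum Proposition~\ref{prop:bethe}(a) over $X$. Since $\sum_in_i=0$, each product contributes $\int_{\Omega_t}\prod_if_{n_i,t}(u_i-y_{\sigma(i)}/\sqrt t)\,du$. By Lemma~\ref{lem:llt} and \eqref{eq:dom}, this tends to $\int_\VV\prod_i\varphi_{n_i}(u_i-a_{\sigma(i)})\,du$. So the limit exists and is independent of $p$.

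For positivity, write $w'=\srt_{i_n}\cdots\srt_{i_1}w$. Choose disjoint closed intervals $\mathcal T_1<\dots<\mathcal T_n$ of positive length in $(0,1)$. Choose continuous functions $g_j\ge0$ on $[0,1]$ such that $g_j(0)=a_{j+1}-a_j$ and the zero set of $g_j$ is the union of the $\mathcal T_l$ with $i_l=j$. Put $L_0^\circ=0$ and
\[
 L_j^\circ(s)=\int_0^s\one_{\{g_j(s')=0\}}\,ds',\qquad U_j^\circ=g_j-g_j(0)-L_j^\circ+L_{j-1}^\circ .
\]
By Skorokhod's lemma, $L_j^\circ(s)=\sup_{s'\le s}\big(-g_j(0)-U_j^\circ(s')+L^\circ_{j-1}(s')\big)^+$.

Suppose that each path $s\mapsto U_j(st)/\sqrt t$ stays within $\eta$ of $U_j^\circ$. By \eqref{eq:skor}, the rescaled contact counts and gaps then stay within $C\eta+o(1)$ of $L_j^\circ$ and $g_j$. Fix disjoint open intervals around the $\mathcal T_l$. For small $\eta$ and large $t$, there are no contacts outside these intervals. In the $l$th one there is at least one contact, and all contacts are at bond $i_l$. Each $\srt_i$ is idempotent, so $\pi(t)=w'$.

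By Donsker's theorem, the rescaled vector $(U_j)$ converges to a nondegenerate Brownian motion in $\R^{N-1}$. The probability of this tube therefore has a positive lower limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
Lemma~\ref{lem:min} proves the first assertion. Put $b=m+\frac12$ and $\mathcal U=[\nu,\pi]\setminus\{\rho\}$. Then $\mu(w)>b$ for all $w\in\mathcal U$. Let $\zeta$ be the first time at which the word is not in $\mathcal U$. For an initial configuration $Z$ write $\ell=\diam(Z)\ge1$.

\emph{Step 1: the other words are left quickly.} Theorem~\ref{thm:main}(b) gives
\begin{equation}\label{eq:tail}
 \PP_{Z,w}(\tau>t)\le C(\ell/\sqrt t)^{\mu(w)}\qquad(t>0).
\end{equation}
Each $U_j$ is a martingale with unit jumps and predictable quadratic variation $2t$. For a finite stopping time $T$, Burkholder's inequality \cite{LLP} gives $\EE\sup_{s\le T}|U_j(s)|^b\le C(1+\EE T^{b/2})$. By \eqref{eq:diam},
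\begin{equation}\label{eq:bdg}
 \EE_{Z,w}\big[\diam(X(T))^b\big]\le C\big(\ell^b+\EE_{Z,w}[T^{b/2}]\big).
\end{equation}
For $w\in\mathcal U$ these two bounds give $\EE_{Z,w}[\tau^{b/2}+\diam(X(\tau))^b]\le C\ell^b$. The word changes at most $\binom N2$ times. By the strong Markov property at those times, from every initial state,
\begin{equation}\label{eq:zeta}
 \EE_{Z,w}\big[\zeta^{b/2}+\diam(X(\zeta))^b\big]\le C\ell^b .
\end{equation}

\emph{Step 2: starting from $\rho$.} Let $0<\epsilon\le\frac12$ and $t\ge1$. On the event $\{\tau\le\epsilon t,\ \pi(t)=\pi\}$ the word stays in $\mathcal U$ during $[\tau,t]$, an interval of length at least $t/2$. By \eqref{eq:zeta} and Markov's inequality, this event has probability at most $Ct^{-b/2}\EE_{Z,\rho}[\diam(X(\tau\wedge\epsilon t))^b]$. Integrating \eqref{eq:tail} gives $\EE_{Z,\rho}[(\tau\wedge\epsilon t)^{b/2}]\le C\ell^m(\epsilon t)^{1/4}$. So by \eqref{eq:bdg},
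\begin{equation}\label{eq:early}
 t^{m/2}\,\PP_{Z,\rho}\big(\tau\le\epsilon t,\ \pi(t)=\pi\big)\le C\ell^b\big(t^{-1/4}+\epsilon^{1/4}\big).
\end{equation}
Taking $\epsilon=\frac12$ and adding \eqref{eq:tail}, we obtain
\begin{equation}\label{eq:domin}
 t^{m/2}\,\PP_{Z,\rho}(\pi(t)=\pi)\le C\ell^b .
\end{equation}

Now fix $Z$ and $\epsilon$, and use the Markov property at time $\epsilon t$. Theorems~\ref{thm:main} and~\ref{thm:joint}, Lemma~\ref{lem:macro} and bounded convergence give
\begin{gather*}
 t^{m/2}\,\PP_{Z,\rho}\big(\tau>\epsilon t,\ \pi(t)=\pi\big)\longrightarrow\gamma_\rho(Z)\,c(\epsilon),\\
 c(\epsilon)=\epsilon^{-m/2}\int_\VV Q_\rho(0,u)\,\mathcal P_{\rho\pi}\Big(\sqrt{\tfrac{\epsilon}{1-\epsilon}}\,u\Big)\,du>0 .
\end{gather*}
The events on the left increase as $\epsilon$ decreases, and \eqref{eq:domin} bounds $c(\epsilon)$. Hence $c(\epsilon)$ increases to a limit $c_{\rho\pi}\in(0,\infty)$ as $\epsilon\downarrow0$. With \eqref{eq:early}, this gives
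\begin{equation}\label{eq:fromrho}
 t^{m/2}\,\PP_{Z,\rho}(\pi(t)=\pi)\longrightarrow c_{\rho\pi}\,\gamma_\rho(Z).
\end{equation}

\emph{Step 3: starting from $\nu$.} By \eqref{eq:zeta}, $\PP_{Y,\nu}(\zeta>t/2)=o(t^{-m/2})$. If $\zeta\le t/2$ and $\pi(t)=\pi$, then $\pi(\zeta)\in[\nu,\pi]$, so $\pi(\zeta)=\rho$. Apply the strong Markov property at $\zeta$ and then \eqref{eq:fromrho}. Dominated convergence is justified by \eqref{eq:domin} and \eqref{eq:zeta}, and gives
\[
 t^{m/2}\,\PP_{Y,\nu}(\pi(t)=\pi)\longrightarrow c_{\rho\pi}\,\EE_{Y,\nu}\big[\gamma_\rho(X(\zeta));\,\pi(\zeta)=\rho\big]<\infty .
\]
Every word visited before $\rho$ lies in $\mathcal U$. Thus $\{\pi(\zeta)=\rho\}=\{T_\rho<\infty\}$, and $\zeta=T_\rho$ on this event.

It remains to see that this event has positive probability. For any $n$, with positive probability all gaps grow by $n$ before any contact occurs. Indeed, if $p>0$ we may move the particles to the right, beginning with the last; otherwise we move them to the left, beginning with the first. For large $n$, Lemma~\ref{lem:macro} with $t=n^2$ shows that $\rho$ can be reached from the resulting state.
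\end{proof}

\section{Conclusions and open questions}\label{sec:open}
For a fixed number of particles, one formula describes the persistence of any species order from any initial configuration, with an error of optimal order. The exponent for fixed gaps is half the sum of the ascent positions. Minimizing this sum over a weak-order interval gives the decay of every other word.

We have not treated a growing number of particles: all our constants depend on $N$. How fast may $N$ grow with $t$ before the main term of Theorem~\ref{thm:main}(a) fails?

Theorem~\ref{thm:words} is proved for fixed initial sites, and its constant is given as a limit of integrals. Remark~\ref{rem:nonuniform} shows that the best waiting word can change with the gaps. Is there a formula for $\PP_{Y,\nu}(\pi(t)=\pi)$, with one term for each possible waiting word, that is uniform for $\diam(Y)=O(\sqrt t)$?

\appendix
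\section{Proofs of Lemma~\ref{lem:llt} and Proposition~\ref{prop:bethe}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:llt}]
Let $n\ge0$. The contour may then be any circle about the origin. Suppose first that $vt+u\sqrt t\in\Z$. Put $\xi=e^{-z/\sqrt t}$ with $z=\pm1+is$, where the sign is that of $u$. Then
\[
 f_{n,t}(u)=\frac1{2\pi}\int_{-\pi\sqrt t}^{\pi\sqrt t}\big[\sqrt t(1-e^{z/\sqrt t})\big]^ne^{-zu+\psi(z)}\,ds,\qquad
 \varphi_n(u)=\frac1{2\pi}\int_\R(-z)^ne^{-zu+z^2/2}\,ds,
\]
where $\psi(z)=t(pe^{z/\sqrt t}+qe^{-z/\sqrt t}-1)-vz\sqrt t$ and $|e^{-zu}|=e^{-|u|}$. For $|s|\le\pi\sqrt t$, Taylor's formula gives
\[
 |\psi(z)-z^2/2|\le C|z|^3t^{-1/2},\qquad |\sqrt t(1-e^{z/\sqrt t})+z|\le C|z|^2t^{-1/2}.
\]
Moreover $\operatorname{Re}\psi(z)\le\psi(\pm1)-e^{-1}t(1-\cos(s/\sqrt t))\le C-cs^2$. So the two integrands differ by at most $Ct^{-1/2}e^{-|u|}|z|^{n+3}e^{-cs^2}$. The range $|s|>\pi\sqrt t$ contributes $O(e^{-|u|-ct})$ to the second integral. The second formula holds for every $u$ and gives $|\varphi_n(u)|\le Ce^{-|u|}$. A general $u$ is within $t^{-1/2}$ of the point $u_t=(\lceil vt+u\sqrt t\,\rceil-vt)/\sqrt t$, and the bound on $\varphi_{n+1}$ controls the change in $\varphi_n$. This proves the case $n\ge0$.

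For $n<0$ we use downward induction. The summation identity for $F_n$ reads $f_{n,t}(u)=\int_{-\infty}^{u_t}f_{n+1,t}$. Hence
\[
 |f_{n,t}(u)-\varphi_n(u)|\le Ct^{-1/2}\Big(\int_{-\infty}^{u+1}\beta_{n+1}+\sup_{[u,u+1]}\beta_{n+1}\Big)\le Ct^{-1/2}\beta_n(u).
\]
Likewise $|\varphi_n(u)|\le C\int_{-\infty}^u\beta_{n+1}\le C\beta_n(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bethe}]
We apply the Bethe ansatz of \cite{Lee24} to the backward equation. Fix $X$ and $\pi$. On functions $b$ of the rearrangements of $\pi$, define
\[
 (R_i(z)b)(\nu)=b(\nu)+(z-1)\,b(\srt_i\nu).
\]
The maps $\srt_i$ are idempotent, commute at distance at least two, and satisfy $\srt_i\srt_{i+1}\srt_i=\srt_{i+1}\srt_i\srt_{i+1}$. Expanding gives
\[
 R_i(z)R_i(z')=R_i(zz'),\qquad R_i(z)R_{i+1}(zz')R_i(z')=R_{i+1}(z')R_i(zz')R_{i+1}(z).
\]
Write $h_l=h(\xi_l)$ and let $b_{\mathrm{id}}$ be the indicator of $\pi$. If $\sigma(i)=l<l'=\sigma(i+1)$ and $\sigma'$ is $\sigma$ with these two entries exchanged, put $b_{\sigma'}=-R_i(h_{l'}/h_l)\,b_\sigma$. By the relations above, the result does not depend on the reduced sequence of exchanges. Each $b_\sigma(\nu)$ is a polynomial in the ratios $h_{l'}/h_l$, where $l'>l$ runs over the inverted pairs of $\sigma$, of degree at most one in each ratio. Set
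\[
 f(t,Y,\nu)=\frac1{(2\pi i)^N}\int_{|\xi_1|=\dots=|\xi_N|=2}\ \sum_\sigma b_\sigma(\nu)\prod_j\xi_{\sigma(j)}^{\,x_{\sigma(j)}-y_j-1}e^{t\eps(\xi_j)}\,d\xi .
\]
Each monomial of $b_\sigma(\nu)$ has total degree zero in the $h_l$, and its exponent of $h_N$ lies between $0$ and $N-\sigma^{-1}(N)$. So $f$ has the form stated in (a).

On $\Z^N$, the function $f$ satisfies the backward equation of $N$ free walks. It also satisfies
\[
 f(t,(\dots,y,y,\dots),\nu)=f(t,(\dots,y,y+1,\dots),\srt_i\nu),
\]
where slots $i$ and $i+1$ are displayed. Indeed, the terms $\sigma$ and $\sigma'$ contribute a multiple of $R_i(h_{l'})b_\sigma+R_i(h_l)b_{\sigma'}=0$ to the difference. Applying this identity once for each contact turns the free equation into the backward equation of the model on $\WW$.

At time zero, $F_n(x;0)$ is the coefficient of $z^x$ in $(1-z)^n$. It vanishes if $x<0$, and also if $x>n\ge0$. In a nonzero term with $j=\sigma^{-1}(N)$ we therefore have
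\[
 x_N\le y_j+N-j\le y_N\le x_{\sigma(N)} .
\]
This forces $\sigma(N)=N$. Repeating the argument with $N-1,N-2,\dots$ gives $\sigma=\mathrm{id}$, so $f(0,Y,\nu)=\one_{\{Y=X,\,\nu=\pi\}}$. On bounded time intervals $f$ grows at most exponentially in $Y$, and the number of attempts is Poisson. Hence $f(t-s,X(s),\pi(s))$, $0\le s\le t$, is a martingale. Thus $f$ is the transition probability, which proves (a).

For (b) take $\nu=\pi$. Every $b_\sigma$ vanishes on words with more inversions than $\nu$. At $\nu$ the recursion therefore reads $b_{\sigma'}(\nu)=-(h_{l'}/h_l)^{r_i-r_{i+1}}b_\sigma(\nu)$. Its solution is $b_\sigma(\nu)=\sgn(\sigma)\prod_jh_{\sigma(j)}^{\,r_j-r_{\sigma(j)}}$, and integrating gives \eqref{eq:K}.
\end{proof}

\end{document}
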